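\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\newcommand{\bp}{\bar\psi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{The spectrum of shift of argument algebras for $\gl(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

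\begin{abstract}
We prove that a generic quantum shift of argument subalgebra of $U(\gl(m|n))$ has simple spectrum in every finite-dimensional irreducible module, including the atypical and non-unitarizable ones. The main tool is a positive definite form on Kac modules which depends on the shift.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quantum shift of argument algebra $\A_\mu$ is a commutative subalgebra of the enveloping algebra of a reductive Lie algebra, formed by the Hamiltonians of the one-site Gaudin model with twist $\mu$ \cite{R1,FFT}. Feigin, Frenkel and Rybnikov proved that for real regular $\mu$ it has simple spectrum in every finite-dimensional irreducible module \cite{FFR}; see also \cite{MTV} for type $A$. The resulting bases deform the Gelfand--Tsetlin bases and carry the structure of crystals \cite{HKRW}.

For $\gl(m|n)$ the commuting Hamiltonians were constructed by Molev and Ragoucy \cite{MR}. Their spectrum has been studied for tensor powers of the defining representation \cite{MVY}, for $\gl(1|1)$ \cite{Lu}, and for polynomial and other unitarizable modules \cite{CL1,CL2}. To our knowledge, it has remained open whether the spectrum is generically simple, or even whether $\A_\mu$ is diagonalizable, in an arbitrary finite-dimensional irreducible module. Both of the usual arguments break down. The Shapovalov form is in general indefinite, so it does not give diagonalizability. The Gelfand--Tsetlin subalgebra, which arises in a limit of $\A_\mu$, has simple spectrum in essentially typical and in polynomial modules \cite{P,M}, but in general it has Jordan blocks.

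We answer the question affirmatively. More precisely, $\A_\mu$ has simple spectrum in a finite-dimensional module for generic $\mu$ if and only if the composition factors of the module are pairwise non-isomorphic. See Theorem \ref{mainthm}. This covers all irreducible modules and all Kac modules. It follows that the twisted Gaudin model generically has simple spectrum in any tensor product of finite-dimensional irreducible modules, whether or not the product is completely reducible. See Theorem \ref{gaudinthm}. Without twist this is false already for $\gl(2|1)$ \cite[\S6.2]{MVY}.

The main new ingredient is a hidden unitarity. A Kac module is a fermionic Fock space tensored with a module over the even subalgebra. We give the fermion labelled by an even index $i$ and an odd index $j$ the square norm $\mu_i-\mu_j$. All the Hamiltonians then become self-adjoint, for every real highest weight, and the form is positive definite when the even entries of $\mu$ exceed the odd ones. See Theorem \ref{hermthm}. There is an analogy with the Gaudin operators of Weyl groups of type $B$, which are Hermitian for all real values of their parameters \cite{BoR}. Our passage from quadratic to higher Hamiltonians is in the spirit of \cite{R2}.

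The second ingredient is that the Gelfand--Tsetlin subalgebra, in spite of its Jordan blocks, has one-dimensional eigenspaces in irreducible modules. See Theorem \ref{GTthm}. We derive this from Brundan's description of projective modules \cite{B,BS}, using the Hecke algebra action on translation functors \cite{CR,BS} and a truncation argument as in super duality \cite{CWZ}. The property is transferred to $\A_\mu$ by separating the scales of the parameters one at a time, as in \cite{R1,MVY}. We obtain diagonalizability for every real $\mu$ in an explicit region, but simplicity only for generic $\mu$. Unlike in the even case, Jordan blocks do occur at some real regular $\mu$.

Section \ref{backsec} collects standard facts, and Section \ref{hamsec} introduces the Hamiltonians. The two ingredients are established in Sections \ref{unitsec} and \ref{GTsec} and combined in Section \ref{specsec}. Section \ref{exsec} contains examples for $\gl(1|2)$ and $\gl(2|2)$.

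\section{Background}\label{backsec}

General references for this section are \cite{CW,BS}.

\subsection{Definition of $\gl(m|n)$}
Fix $m,n\geq1$ and put $N=m+n$. The letters $i,i'$ always denote \emph{even} indices $1,\dots,m$, and $j,j'$ denote \emph{odd} indices $m+1,\dots,N$. Put $s_i=1$ and $s_j=-1$. The Lie superalgebra $\g=\gl(m|n)$ has the basis of matrix units $E_{ab}$, where $E_{ab}$ is odd if and only if $s_a\neq s_b$. It acts in $V=\C^{m|n}$, with basis $v_1,\dots,v_N$. The Cartan subalgebra $\h$ has the basis $E_{aa}$, with dual basis $\eps_a$. We write weights as $\lambda=(\lambda_1,\dots,\lambda_m|\lambda_{m+1},\dots,\lambda_N)$.

We have $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=\gl(m)\oplus\gl(n)$, the $E_{ij}$ span $\g_1$, and the $E_{ji}$ span $\g_{-1}$. Put $\p=\g_0\oplus\g_1$. Let $\g^{[k]}$ be the span of the $E_{ab}$ with $a,b\leq k$. For $c\in\C$, \emph{twisting} by $c$ is the automorphism $E_{ab}\mapsto E_{ab}+cs_a\delta_{ab}$ of $U(\g)$.

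\subsection{Kac modules}
A weight $\lambda$ is \emph{dominant} if $\lambda_a-\lambda_{a+1}\in\Z_{\geq0}$ for all $a\neq m$. Let $L_0(\lambda)$ be the corresponding irreducible $\g_0$-module, with $\g_1$ acting by zero. The \emph{Kac module}
\[
K(\lambda)=\Ind_\p^\g L_0(\lambda)=\Lambda(\g_{-1})\otimes L_0(\lambda)
\]
has a unique irreducible quotient $L(\lambda)$. Every finite-dimensional irreducible module is of this form. We do not distinguish modules which differ by a change of parity.

\subsection{The centre}
Put $\ell_i=\lambda_i-i+1$ and $\ell_j=-\lambda_j+j-2m$. The centre $Z$ of $U(\g)$ is generated by elements $z_d$, $d\geq1$, which act in a module of highest weight $\lambda$ by $\sum_as_a\ell_a^d$. Central elements are determined by these eigenvalues. Let $Z^{[k]}$ be the centre of $U(\g^{[k]})$. The \emph{Gelfand--Tsetlin subalgebra} $\Gamma$ is generated by $Z^{[1]},\dots,Z^{[N]}$. It is commutative, contains $\h$, and is preserved by twisting.

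Let $\Omega=\sum_{a,b}s_bE_{ab}\otimes E_{ba}$. For generic $\lambda$ the Verma modules satisfy $M(\lambda)\otimes V=\bigoplus_aM(\lambda+\eps_a)$. On these summands $\Omega$ acts by $\ell_i$ if $a=i$ and by $\ell_j-1$ if $a=j$. Adding $\eps_a$ to $\lambda$ changes $\ell_a$ by $s_a$. Since generic Verma modules have zero common annihilator, we obtain
\begin{equation}\label{slide}
\Delta(z_d)-z_d\otimes1=(\Omega+1)^d-\Omega^d\quad\text{in }U(\g)\otimes\End V.
\end{equation}

\subsection{Projective modules and cup diagrams}
Let $\F$ be the category of finite-dimensional weight modules with weights in $\Z^N$, in which a vector of weight $\nu$ has parity $\sum_j\nu_j$. Each $L(\lambda)$ in $\F$ has a projective cover $P(\lambda)$, which surjects onto $K(\lambda)$. Projective modules are determined by their characters, and tensoring with $V$ preserves projectivity.

The \emph{diagram} of a dominant $\lambda\in\Z^N$ labels each $q\in\Z$ by $\times$, $\circ$, $\vee$ or $\wedge$, according as $q$ occurs only among the $\ell_i$, only among the $\ell_j$, among both, or among neither. Join each $\vee$ to a $\wedge$ on its right by a cup, in the unique way such that no cups cross and no unjoined $\wedge$ lies under a cup. Brundan's theorem \cite{B}, in the form given in \cite[\S2]{BS}, states that
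\begin{equation}\label{brundan}
[P(\lambda)]=\sum_\nu[K(\nu)],
\end{equation}
where $\nu$ runs over the weights obtained from $\lambda$ by exchanging the labels at the two ends of each cup in some set of cups. The same theorem shows that the composition factors of a Kac module in $\F$ are pairwise non-isomorphic.

\subsection{Spectra in families}
A set of commuting operators in a finite-dimensional space $M$ has \emph{simple spectrum} if it has $\dim M$ distinct joint eigenvalues. We call it \emph{nonderogatory} if each of its joint eigenspaces is one-dimensional. Simple spectrum is equivalent to being both diagonalizable and nonderogatory.

\begin{lem}\label{openlem}
Suppose the operators depend polynomially on a point of an affine space. Then each of the two properties holds on a Zariski open set.
\end{lem}
\begin{proof}
The spectrum is simple if and only if some linear combination of the operators has non-zero discriminant. The second property fails if and only if all the operators act by scalars on some plane in $M$. This condition is closed because the Grassmannian of planes is complete.
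\end{proof}

\section{Shift of argument Hamiltonians}\label{hamsec}

Let $\mu\in\C^N$ and $\partial=d/du$. Consider the matrix
\begin{equation}\label{lax}
\D_{ab}=\delta_{ab}(\partial-\mu_a)-s_aE_{ab}u^{-1}
\end{equation}
over the algebra of pseudodifferential operators $U(\g)[u^{-1}]((\partial^{-1}))$. Let $\D^{[k]}$ be its upper left $k\times k$ block, and put
\begin{equation}\label{ber}
d_a=\D_{aa}-\sum_{b,c<a}\D_{ab}\big((\D^{[a-1]})^{-1}\big)_{bc}\D_{ca},\qquad
B^{[k]}=d_1^{s_1}\cdots d_k^{s_k}.
\end{equation}
The operator $B=B^{[N]}$ is the Berezinian of $\D$. Write $B=\sum_{r,q\geq0}B_{rq}(\mu)u^{-r}\partial^{m-n-q}$. The \emph{shift of argument algebra} $\A_\mu$ is generated by the elements $B_{rq}(\mu)$. They are even, have weight zero, and are polynomials in $\mu$ with coefficients in the real form of $U(\g)$. The coefficients of $B^{-1}$ generate the same algebra.

We use two known facts: $\A_\mu$ is commutative, and the elements $B_{rq}(0)$ are central. See \cite{MR}, and \cite{HMVY} for the expression \eqref{ber}.

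Call $\mu$ \emph{regular} if its entries are distinct. For regular $\mu$ and $h\in\C^N$, let $h[a,b]=(h_a-h_b)/(\mu_a-\mu_b)$. Let $h[a,b,c]$ and $h[a,b,c,d]$ be the higher divided differences of the function $\mu_a\mapsto h_a$. They are symmetric in their indices. The \emph{quadratic Hamiltonians} are
\[
H(h)=\sum_{a<b}h[a,b]\,s_aE_{ba}E_{ab}.
\]

\begin{prop}\label{basicprop}
The algebra $\A_\mu$:
\begin{enumerate}
\item contains $Z$;
\item contains $\h$ and all $H(h)$, if $\mu$ is regular;
\item is preserved by twisting.
\end{enumerate}
\end{prop}
\begin{proof}
Give $\partial$, $u^{-1}$ and $\mu_a$ degree one. Then $B_{rq}(\mu)$ is homogeneous of degree $q-r$ in $\mu$, so $\A_0$ is generated by the elements $B_{rr}$, which do not depend on $\mu$. For $\mu=0$, the operator $B$ acts on a highest weight vector by
\[
\prod_{a=1}^N(\partial-s_a\lambda_au^{-1})^{s_a}=\prod_{a=1}^N(u\partial+1-\ell_a)^{s_a}\cdot u^{n-m}.
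\]
Taking the logarithm of the product on the right produces all the sums $\sum_as_a\ell_a^d$. This proves (1).

Let $R=\prod_a(\partial-\mu_a)^{s_a}$. By \eqref{ber}, the coefficients of $u^{-1}$ and $u^{-2}$ in $B$ are
\[
-R\sum_a\frac{E_{aa}}{\partial-\mu_a},\qquad
-R\sum_{a<b}\frac{s_aE_{ba}E_{ab}}{(\partial-\mu_a)(\partial-\mu_b)}+\dots,
\]
where the omitted terms have coefficients in $U(\h)$. Dividing by $R$ and taking residues proves (2). Finally, twisting by $c$ has the same effect on $B$ as the substitution $\partial\mapsto\partial-cu^{-1}$, which gives (3).
\end{proof}

\section{Hidden unitarity}\label{unitsec}

Throughout this section $\mu$ is regular, and $t_{ab}=\mu_a-\mu_b$.

\subsection{Fock realization}
Put $\Lambda=\Lambda(\g_{-1})$. Let $\psi_{ji}\in\End\Lambda$ be left multiplication by $E_{ji}$, and let $\bp_{ij}$ be the odd derivation such that $\bp_{ij}\psi_{j'i'}+\psi_{j'i'}\bp_{ij}=\delta_{ii'}\delta_{jj'}$. Let
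\[
\W=\End\Lambda\otimes U(\g_0),
\]
and denote the generators of the second factor by $e_{ab}$. For every $\g_0$-module $X$, the action of $\g$ in $\Ind_\p^\g X=\Lambda\otimes X$ is given by the following homomorphism $U(\g)\to\W$:
\begin{equation}\label{fock}
\begin{gathered}
E_{ji}=\psi_{ji},\qquad
E_{ii'}=e_{ii'}-\sum_j\psi_{ji'}\bp_{ij},\qquad
E_{jj'}=e_{jj'}+\sum_i\psi_{ji}\bp_{ij'},\\
E_{ij}=\sum_{i'}e_{ii'}\bp_{i'j}+\sum_{j'}e_{j'j}\bp_{ij'}-\sum_{i',j'}\psi_{j'i'}\bp_{ij'}\bp_{i'j}.
\end{gathered}
\end{equation}
Indeed, these operators act correctly on $1\otimes X$ and have the correct supercommutators with the $\psi_{ji}$.

Define a linear anti-involution $w\mapsto w^\dagger$ of the associative algebra $\W$, with no signs, by
\begin{equation}\label{dagger}
e_{ab}^\dagger=e_{ba},\qquad \psi_{ji}^\dagger=t_{ij}\bp_{ij}.
\end{equation}

\subsection{Quadratic Hamiltonians}

\begin{prop}\label{quadprop}
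The image of $H(h)$ in $\W$ is fixed by $\dagger$.
\end{prop}
\begin{proof}
Substitute \eqref{fock} into
\[
H(h)=\sum_{i<i'}h[i,i']E_{i'i}E_{ii'}-\sum_{j<j'}h[j,j']E_{j'j}E_{jj'}+\sum_{i,j}h[i,j]E_{ji}E_{ij}.
\]
Some of the terms are multiples of $e_{ba}e_{ab}$, or polynomials in the commuting elements $e_{aa}$ and $\psi_{ji}\bp_{ij}$. These are fixed by $\dagger$. The remaining terms are
\begin{align*}
&\sum_{i\neq i',\,j}\big(h[i,j]-h[i,i']\big)\,e_{ii'}\psi_{ji}\bp_{i'j}
+\sum_{i,\,j\neq j'}\big(h[i,j]-h[j,j']\big)\,e_{j'j}\psi_{ji}\bp_{ij'}\\
&\qquad+\sum_{i<i',\,j\neq j'}\big(h[i,i']+h[j,j']-h[i,j]-h[i',j']\big)\,\psi_{ji}\psi_{j'i'}\bp_{ij'}\bp_{i'j}.
\end{align*}
By the recursion for divided differences, the three coefficients are $-t_{i'j}h[i,i',j]$, $t_{ij'}h[i,j,j']$ and $t_{ij'}t_{i'j}h[i,i',j,j']$. Hence the expression equals
\begin{equation}\label{offdiag}
\begin{aligned}
&-\sum_{i\neq i',\,j}h[i,i',j]\,e_{ii'}\psi_{ji}\psi_{ji'}^\dagger
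+\sum_{i,\,j\neq j'}h[i,j,j']\,e_{j'j}\psi_{ji}\psi_{j'i}^\dagger\\
&\qquad+\sum_{i<i',\,j\neq j'}h[i,i',j,j']\,\psi_{ji}\psi_{j'i'}\psi_{j'i}^\dagger\psi_{ji'}^\dagger.
\end{aligned}
\end{equation}
Applying $\dagger$ exchanges $i$ and $i'$ in the first sum, and exchanges $j$ and $j'$ in the other two. Divided differences are symmetric, so each sum is fixed.
\end{proof}

\subsection{Higher Hamiltonians}
We first show that the quadratic Hamiltonians suffice to diagonalize generic Verma modules.

\begin{lem}\label{vermalem}
Let $\beta$ be a sum of positive roots. For generic $\lambda$ and $h$, the operator $H(h)$ has simple spectrum in $M(\lambda)_{\lambda-\beta}$.
\end{lem}
\begin{proof}
Use a basis of ordered monomials $\prod_{a<b}E_{ba}^{k_{ab}}$ applied to the highest weight vector. Commuting one raising operator through a monomial produces at most one element of $\h$ in each term. So the matrix of $H(h)$ has the form $H_0+H_1(\lambda)$, with $H_0$ constant and $H_1$ linear in $\lambda$.

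To produce an element of $\h$, the operator $E_{ab}$ must absorb either one factor $E_{ba}$ or at least two factors. Therefore $H_1(\lambda)$ is triangular with respect to the degree of the monomials, with diagonal entries
\[
\sum_{a<b}k_{ab}\,(s_a\lambda_a-s_b\lambda_b)\,h[a,b].
\]
The coefficient of $\lambda_ah_b$ in this expression determines $k_{ab}$. So the diagonal entries are distinct for generic $\lambda,h$. Rescaling $\lambda$ by a large factor shows that the discriminant of $H_0+H_1(\lambda)$ is not identically zero.
\end{proof}

\begin{prop}\label{highprop}
The image in $\W$ of every $A\in\A_\mu$ is fixed by $\dagger$.
\end{prop}
\begin{proof}
Write $M(\lambda)=\Lambda\otimes M_0(\lambda)$, where $M_0(\lambda)$ is the Verma module over $\g_0$. Equip $\Lambda$ with the symmetric bilinear form for which the monomials are orthogonal and
\begin{equation}\label{norm}
\langle E_{j_1i_1}\cdots E_{j_di_d},\,E_{j_1i_1}\cdots E_{j_di_d}\rangle=t_{i_1j_1}\cdots t_{i_dj_d}.
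\end{equation}
Take its product with the Shapovalov form of $M_0(\lambda)$. The adjoint of $w\in\W$ is then $w^\dagger$, and for generic $\lambda$ the form is non-degenerate on $M(\lambda)_{\lambda-\beta}$.

Choose $\lambda,h$ generic. Since $A$ commutes with $H(h)$, Lemma \ref{vermalem} shows that $A$ acts in this weight space as a polynomial in $H(h)$. By Proposition \ref{quadprop}, it is self-adjoint there. So $A-A^\dagger$ annihilates $M(\lambda)_{\lambda-\beta}$ for generic $\lambda$, and therefore for all $\lambda$. This holds for every $\beta$. The modules $M_0(\lambda)$ have zero common annihilator in $U(\g_0)$, so $A-A^\dagger=0$ in $\W$.
\end{proof}

\subsection{Diagonalization in Kac modules}
Call $\mu$ \emph{separated} if it is real and regular, and $\mu_i>\mu_j$ for all even $i$ and odd $j$. If $\lambda$ is real and dominant, then $L_0(\lambda)$ has a positive definite Hermitian form for which $e_{ab}$ is adjoint to $e_{ba}$. Its product with the Hermitian form on $\Lambda$ defined by \eqref{norm} is a form $\langle\cdot,\cdot\rangle_\mu$ on $K(\lambda)$.

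\begin{thm}\label{hermthm}
Let $\lambda$ be real and dominant, and let $\mu$ be separated. Then $\langle\cdot,\cdot\rangle_\mu$ is positive definite, and all the operators $B_{rq}(\mu)$ are self-adjoint with respect to it. In particular, they are simultaneously diagonalizable, with real eigenvalues, in $K(\lambda)$ and in $L(\lambda)$.
\end{thm}
\begin{proof}
All $t_{ij}$ are positive, so the form is positive definite. If $w\in\W$ has real coefficients, its Hermitian adjoint is $w^\dagger$. Now apply Proposition \ref{highprop}.
\end{proof}

\section{The Gelfand--Tsetlin subalgebra}\label{GTsec}

\subsection{Translation functors}
For a module $Q$, number the factors of $Q\otimes V^{\otimes r}$ by $0,\dots,r$ and put $x_a=\sum_{b<a}\Omega_{ba}$. Let $\sigma_a=\Omega_{a,a+1}$, $a\geq1$, be the graded flips. These $\g$-endomorphisms define an action of the degenerate affine Hecke algebra. That is, the $x_a$ commute, the $\sigma_a$ define an action of $S_r$, and for $f\in\C[x_1,\dots,x_r]$,
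\begin{equation}\label{hecke}
\sigma_af=f^{\sigma_a}\sigma_a+\nabla_af,\qquad \nabla_af=\frac{f-f^{\sigma_a}}{x_{a+1}-x_a}.
\end{equation}
For $Q\in\F$, let $F_qQ$ be the generalized eigenspace of $\Omega$ in $Q\otimes V$ with eigenvalue $q$. Only $q\in\Z$ occur, and the functors $F_q$ are exact.

\begin{lem}\label{translem}
If $F_qP(\lambda)\neq0$, then it has an indecomposable projective submodule $P'$ such that $F_qP(\lambda)=P'+\Omega P'$.
\end{lem}
\begin{proof}
The module $K(\nu)\otimes V$ is filtered by the modules $K(\nu+\eps_a)$ with $\nu+\eps_a$ dominant. Hence $F_q$ acts on the classes of Kac modules by changing the labels at $q,q+1$ as follows:
\begin{gather*}
{\times}{\wedge}\mapsto{\wedge}{\times},\qquad
{\times}{\vee}\mapsto{\vee}{\times},\qquad
{\wedge}{\circ}\mapsto{\circ}{\wedge},\qquad
{\vee}{\circ}\mapsto{\circ}{\vee},\\
{\times}{\circ}\mapsto{\vee}{\wedge}+{\wedge}{\vee},\qquad
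{\vee}{\wedge}\mapsto{\circ}{\times},\qquad
{\wedge}{\vee}\mapsto{\circ}{\times}.
\end{gather*}
All other pairs give zero. Apply these rules to \eqref{brundan}. The first four move one end of a cup, or an unjoined $\wedge$, by one step. The fifth creates a cup joining $q$ and $q+1$.

It remains to consider the case where both labels of $\lambda$ lie in $\{\vee,\wedge\}$. If $q$ and $q+1$ lie on different cups, these merge into one cup. If just one of them lies on a cup, that cup disappears and its other end becomes an unjoined $\wedge$. If neither does, the result is zero. In all the cases so far, $F_qP(\lambda)$ is zero or indecomposable.

Finally, suppose that a cup joins $q$ and $q+1$. Then $F_qP(\lambda)\cong P(\lambda')^{\oplus2}$ for some $\lambda'$. Also $P(\lambda)\cong F_qP(\lambda'')$, where $\lambda''$ is obtained by replacing this cup by ${\times}{\circ}$. The summand $F_qF_qP(\lambda'')$ of $P(\lambda'')\otimes V^{\otimes2}$ is a generalized eigenspace of $x_1+x_2$ and $x_1x_2$, so it is preserved by $\sigma_1$. On its head $L(\lambda')^{\oplus2}$, the only eigenvalue of $x_1$ and of $x_2$ is $q$. If $x_2$ were scalar on the head, then $x_1=\sigma_1x_2\sigma_1-\sigma_1=q-\sigma_1$ would have eigenvalues among $q\pm1$, which is absurd.

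So we can choose a summand $P'\cong P(\lambda')$ whose image in the head is not stable under $x_2=\Omega$. Then $P'+\Omega P'$ surjects onto the head, and the lemma follows.
\end{proof}

\begin{lem}\label{xlem}
Let $M\in\F$ be a direct sum of pairwise non-isomorphic irreducible modules. Then $x_1,\dots,x_r$ are nonderogatory in $\Hom_\g(K(\lambda)\otimes V^{\otimes r},M)$.
\end{lem}
\begin{proof}
We may replace $K(\lambda)$ by $P(\lambda)$. An eigenvector with eigenvalues $q_1,\dots,q_r$ is a homomorphism from $Q=F_{q_r}\cdots F_{q_1}P(\lambda)$ to $M$. By Lemma \ref{translem}, exactness and induction on $r$, either $Q=0$ or $Q=\C[x_1,\dots,x_r]P'$ for an indecomposable projective submodule $P'$. The eigenvector is thus determined by its restriction to $P'$, and $\dim\Hom_\g(P',M)\leq1$.
\end{proof}

\subsection{Passing to symmetric polynomials}
Let $r=r_1+\dots+r_n$ and $S=S_{r_1}\times\dots\times S_{r_n}$. Let $\HH$ be the subalgebra of the degenerate affine Hecke algebra generated by $\C[x]=\C[x_1,\dots,x_r]$ and $S$. The subalgebra $\C[x]^S$ is central in $\HH$. Let $\pi\in\C S$ be the idempotent of the sign representation. The proof of the next lemma is a variant of that of Kato's theorem, cf. \cite{K}.

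\begin{lem}\label{symlem}
Let $X$ be a finite-dimensional $\HH$-module in which the $x_a$ are nonderogatory and have integer eigenvalues. Then $\C[x]^S$ is nonderogatory in $\pi X$.
\end{lem}
\begin{proof}
Let $\m\subset\C[x]^S$ be a maximal ideal, and let $Y\neq0$ be the submodule of $X$ annihilated by $\m$. We must show that $\dim\pi Y\leq1$. The algebra $R=\C[x]/\m\C[x]$ is supported on one $S$-orbit in $\Z^r$. Let $\nu$ be the point of this orbit which is weakly decreasing in each of the $n$ blocks. We use the subscript $\nu$ for generalized eigenspaces. The module $Y_\nu$ over the local algebra $R_\nu$ has socle of dimension at most one, so
\begin{equation}\label{bound}
\dim Y_\nu\leq\dim R_\nu.
\end{equation}

Identify $\HH\pi$ with $\C[x]$. By \eqref{hecke}, the operator $\sigma_a+1$ acts there as $(x_{a+1}-x_a+1)\nabla_a$. In particular, $\pi\HH\pi=\C[x]^S\pi$. Let $D$ be a composition factor of $Y$ with $\pi D\neq0$. It is a quotient $R/I$ of $\HH\pi/\m\HH\pi=R$, and therefore $\dim\pi D=1$.

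Suppose that $\eta$ lies in the support of $D$, that $\sigma_a\in S$, and that $\eta_a<\eta_{a+1}$. For $f\in I$, both $f$ and $(\sigma_a+1)f$ vanish at $\eta$, so $f$ vanishes at $\sigma_a\eta$. Repeating this shows that $\nu$ lies in the support of $D$.

The algebra $R_\nu$ is the coinvariant algebra of the stabilizer of $\nu$. This group is generated by the $\sigma_a\in S$ with $\nu_a=\nu_{a+1}$. For these $a$, the element $x_{a+1}-x_a+1$ is invertible in $R_\nu$, so the proper ideal $I_\nu$ is stable under $\nabla_a$. A non-zero ideal of a coinvariant algebra contains the top degree class, and divided differences take that class to a non-zero constant. Hence $I_\nu=0$, and $\dim D_\nu=\dim R_\nu$. By \eqref{bound}, at most one composition factor of $Y$ has $\pi D\neq0$.
\end{proof}

\subsection{Weight spaces as spaces of homomorphisms}
Let $\kappa\in\Z^m$ be weakly decreasing and let $r_1,\dots,r_n\geq0$. Using graded exterior powers, put
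\[
X=\Lambda^{r_1}V\otimes\dots\otimes\Lambda^{r_n}V=\pi V^{\otimes r},\qquad T=K(\kappa|0)\otimes X.
\]
Let $\xi=v_{m+1}^{\otimes r_1}\otimes\dots\otimes v_N^{\otimes r_n}\in X$, and let $\tau=v_\kappa\otimes\xi\in T$, where $v_\kappa$ is the highest weight vector. For a module $M$, let $M^+$ be the space of $\gl(m)$-singular vectors of weight $(\kappa|r_1,\dots,r_n)$.

\begin{lem}\label{homlem}
Suppose that all weights $\nu$ of $M\in\F$ satisfy $\nu_j\geq0$ for all odd $j$. Then $\varphi\mapsto\varphi(\tau)$ is an isomorphism $\Hom_\g(T,M)\to M^+$.
\end{lem}
\begin{proof}
Write $L_\kappa=L_0(\kappa|0)$. Let $X_0=S^{r_1}\C^n\otimes\dots\otimes S^{r_n}\C^n\subset X$ be the part involving only odd basis vectors. For a polynomial $\gl(n)$-module $W$, evaluation at $\xi$ identifies $\Hom_{\gl(n)}(X_0,W)$ with the weight space $W_{(r_1,\dots,r_n)}$. As $M$ is polynomial over $\gl(n)$, this gives
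\[
M^+=\Hom_{\g_0}(L_\kappa\otimes X_0,M)=\Hom_\p(L_\kappa\otimes\Ind_{\g_0}^\p X_0,M).
\]
On the other hand, the tensor identity gives $\Hom_\g(T,M)=\Hom_\p(L_\kappa\otimes X,M)$. So it suffices to show that the natural map
\begin{equation}\label{onto}
\Ind_{\g_0}^\p X_0=\Lambda(\g_1)\otimes X_0\longrightarrow X
\end{equation}
is surjective, and that its kernel has no polynomial $\gl(n)$-constituent.

Since $\C S_r\xi\cong\C S_r\pi$, every vector of $X$ is the image of $\xi$ under an $S_r$-endomorphism of $V^{\otimes r}$. By Schur--Sergeev duality \cite{CW}, we get $X=U(\g)\xi$. The space $X_0$ is annihilated by $\g_{-1}$, so \eqref{onto} is surjective.

Let $W$ be an irreducible polynomial $\gl(n)$-module. Its multiplicity in $\Lambda(\g_1)\otimes X_0$ is the dimension of $\Hom_{\gl(n)}(X_0,W\otimes\Lambda(\g_1^*))$. The module $W\otimes\Lambda(\g_1^*)$ is polynomial, so this dimension is
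\[
\sum_{k_1,\dots,k_n}\binom m{k_1}\cdots\binom m{k_n}\dim W_{(r_1-k_1,\dots,r_n-k_n)}.
\]
The decomposition $\Lambda^{q}V=\bigoplus_k\Lambda^k\C^m\otimes S^{q-k}\C^n$ shows that the same sum, in which terms with some $k_b>r_b$ vanish, is the multiplicity of $W$ in $X$. Hence $W$ does not occur in the kernel.
\end{proof}

\subsection{Eigenspaces of $\Gamma$}

\begin{thm}\label{GTthm}
Let $M\in\F$ be a direct sum of pairwise non-isomorphic irreducible modules. Then $\Gamma$ is nonderogatory in $M$.
\end{thm}
\begin{proof}
After twisting by a negative integer and adjusting the parity, we may assume that $M$ satisfies the hypothesis of Lemma \ref{homlem}. The algebra $\Gamma$ contains $\h$. Its subalgebra generated by $Z^{[1]},\dots,Z^{[m]}$ distinguishes the irreducible $\gl(m)$-modules and has simple spectrum in each. So it suffices to prove that $Z^{[m+1]},\dots,Z^{[N]}$ are nonderogatory in every space $M^+$.

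For $z\in Z$ and $0\leq b\leq n$, let $z^{(b)}\in\End_\g T$ be the action of $z$ in the partial product $T_b=K(\kappa|0)\otimes\Lambda^{r_1}V\otimes\dots\otimes\Lambda^{r_b}V$. The operators $z^{(0)}$ are scalars. By \eqref{slide},
\[
z_d^{(b)}-z_d^{(b-1)}=\sum_a\big((x_a+1)^d-x_a^d\big),
\]
where $a$ runs over the $b$th block. These polynomials generate $\C[x]^S$.

Put $k=m+b$, and let $\tau_b\in T_b$ be the corresponding part of $\tau$. All weights of $T_b$ have non-negative odd entries, and the entries of the weight of $\tau_b$ beyond the $k$th are zero. Hence $E_{aj}\tau_b=0$ for all $a$ and all $j>k$. The Poincar\'e--Birkhoff--Witt theorem now gives $z\tau_b=z'\tau_b$, where $z'\in Z^{[k]}$ is the Harish-Chandra projection of $z$ to $U(\g^{[k]})$. Since $\g^{[k]}$ annihilates the remaining factors of $\tau$, we have $z^{(b)}\tau=z'\tau$. Therefore
\[
(\varphi\circ z^{(b)})(\tau)=z'\varphi(\tau),\qquad\varphi\in\Hom_\g(T,M).
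\]

By Lemma \ref{homlem}, each joint eigenspace of $Z^{[m+1]},\dots,Z^{[N]}$ in $M^+$ thus embeds in a joint eigenspace of $\C[x]^S$ in $\Hom_\g(T,M)$. The latter space is the image of $\pi$ in $\Hom_\g(K(\kappa|0)\otimes V^{\otimes r},M)$. We regard this as a left $\HH$-module by means of the anti-involution of $\HH$ fixing the $x_a$ and $\sigma_a$. Lemmas \ref{xlem} and \ref{symlem} complete the proof.
\end{proof}

Non-integral weights present no difficulty, cf. \cite{P}.

\begin{lem}\label{typlem}
Let $c\notin\Z$. Let $M$ be a direct sum of pairwise non-isomorphic modules $L(\lambda)$ with all $\lambda_i\in c+\Z$ and all $\lambda_j\in\Z$. Then $\Gamma$ has simple spectrum in $M$.
\end{lem}
\begin{proof}
No $\ell_i$ equals an $\ell_j$. So for each $\g^{[k]}$, central characters distinguish the dominant weights of this kind, and the Kac modules are irreducible. For $k>m$, the character of $K(\lambda)$ restricted to $\g^{[k-1]}$ is the sum of the characters of the $K(\lambda')$, each taken once, where $\lambda_i-\lambda_i'\in\{0,1\}$ and the odd part of $\lambda'$ interlaces that of $\lambda$. Thus every restriction in the chain is a direct sum of irreducible modules with distinct central characters. The same is well known for $k\leq m$.
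\end{proof}

\section{Simple spectrum}\label{specsec}

\subsection{Separation of scales}

\begin{lem}\label{scalelem}
Let $M$ be a finite-dimensional module. If $\Gamma$ is nonderogatory (resp. has simple spectrum) in $M$, then so is (resp. so does) $\A_\mu$, for $\mu$ in a non-empty Zariski open set.
\end{lem}
\begin{proof}
Let $\A^{[k]}$ be generated by the coefficients of $B^{[k]}$ and by $Z^{[k]},\dots,Z^{[N]}$. It is commutative and depends on $\mu_1,\dots,\mu_k$. We have $\A^{[1]}=\Gamma$, and $\A^{[N]}=\A_\mu$ by Proposition \ref{basicprop}.

Suppose that $\A^{[k-1]}$ has the property in question for some $\mu_1,\dots,\mu_{k-1}$, and put $\mu_k=1/\varepsilon$. By \eqref{ber}, $(B^{[k]})^{s_k}$ equals $B^{[k-1]}d_k$ or $d_k(B^{[k-1]})^{-1}$, and $d_k+\mu_k$ does not depend on $\mu_k$. So $-\varepsilon(B^{[k]})^{s_k}$ is polynomial in $\varepsilon$, with value $(B^{[k-1]})^{s_k}$ at $\varepsilon=0$. Its coefficients, together with $Z^{[k]},\dots,Z^{[N]}$, generate $\A^{[k]}$ for $\varepsilon\neq0$. For $\varepsilon=0$ they generate $\A^{[k-1]}$, by Proposition \ref{basicprop}(1) applied to $\g^{[k-1]}$. By Lemma \ref{openlem}, $\A^{[k]}$ has the property for generic $\varepsilon$. Induction on $k$ gives one suitable $\mu$, and Lemma \ref{openlem} then gives an open set.
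\end{proof}

\subsection{Arbitrary finite-dimensional modules}

\begin{thm}\label{mainthm}
Let $M$ be a finite-dimensional $\gl(m|n)$-module. The algebra $\A_\mu$ has simple spectrum in $M$ for $\mu$ in a non-empty Zariski open subset of $\C^N$ if and only if the composition factors of $M$ are pairwise non-isomorphic. In particular, this holds for every finite-dimensional irreducible module.
\end{thm}
\begin{proof}
The joint eigenvalues and their multiplicities depend only on the composition factors. So the condition is necessary, and for sufficiency we may assume that $M$ is a direct sum of pairwise non-isomorphic modules $L(\lambda)$. For regular $\mu$ the algebra $\A_\mu$ contains $\h$. Hence we may also assume that the weights $\lambda$ are congruent modulo $\Z^N$. After twisting, we have $\lambda_j\in\Z$ and $\lambda_i\in c+\Z$ for some $c\in\C$.

If $c\notin\Z$, the result follows from Lemmas \ref{typlem} and \ref{scalelem}.

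Let $c\in\Z$. By Theorem \ref{GTthm} and Lemma \ref{scalelem}, $\A_\mu$ is nonderogatory in $M$ on a non-empty Zariski open set. The separated $\mu$ are Zariski dense, so this set contains one of them. For that $\mu$, the algebra $\A_\mu$ is also diagonalizable in $M$, by Theorem \ref{hermthm}. So its spectrum is simple, and Lemma \ref{openlem} applies.
\end{proof}

\begin{cor}
Let $\lambda$ be dominant. For generic $\mu$, the module $K(\lambda)$ has a basis of eigenvectors of $\A_\mu$, unique up to scaling and order. Every submodule is spanned by a subset of this basis. If moreover $\lambda$ is real and $\mu$ is separated, the basis is orthogonal with respect to $\langle\cdot,\cdot\rangle_\mu$.
\end{cor}
\begin{proof}
Up to twisting, $K(\lambda)$ either lies in $\F$ or is irreducible. In both cases its composition factors are pairwise non-isomorphic. Apply Theorems \ref{mainthm} and \ref{hermthm}.
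\end{proof}

\subsection{The twisted Gaudin model}
Let $y_1,\dots,y_l\in\C$ be distinct. Replace $E_{ab}u^{-1}$ in \eqref{lax} by $\sum_{k=1}^lE_{ab}^{(k)}(u-y_k)^{-1}$. The coefficients of the resulting Berezinian are rational functions of $u$. Their Laurent coefficients at the points $y_k$ generate the commutative \emph{Gaudin algebra} $\A_{\mu,y}\subset U(\g)^{\otimes l}$ \cite{MR}.

\begin{thm}\label{gaudinthm}
Let $L_1,\dots,L_l$ be finite-dimensional irreducible $\gl(m|n)$-modules. For generic $\mu$ and $y$, the algebra $\A_{\mu,y}$ has simple spectrum in $L_1\otimes\dots\otimes L_l$.
\end{thm}
\begin{proof}
By Theorem \ref{mainthm}, choose $\mu$ such that $\A_\mu$ has simple spectrum in each $L_k$. Then $\A_\mu^{\otimes l}$ has simple spectrum in the tensor product. The Laurent coefficients at $y_k$ are polynomials in $\mu$ and in the $(y_k-y_{k'})^{-1}$. Replace $y$ by $y/\varepsilon$. At $\varepsilon=0$ these coefficients become the generators of $\A_\mu$ acting in the $k$th factor. So the spectrum is simple for generic $\varepsilon$, and simplicity is an open condition on $(\mu,y)$.
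\end{proof}

\section{Examples in low rank}\label{exsec}

\subsection{Jordan blocks for $\gl(1|2)$}
The module $K(0|1,-1)$ is irreducible. Let $w$ be the highest weight vector of $L_0(0|1,-1)$. The weight space of weight $(-1|1,0)$ has the basis $\psi_{21}e_{32}w$, $\psi_{31}w$. By \eqref{fock}, in this basis
\[
E_{21}E_{12}=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
H(h)=-2h[2,3]+h[1,2,3]\begin{pmatrix}0&t_{13}\\2t_{12}&-t_{12}\end{pmatrix}.
\]
The first formula shows that the Casimir element of $\g^{[2]}=\gl(1|1)$ has a Jordan block. So $\Gamma$ is not diagonalizable.

The square norms of the basis vectors are $2t_{12}$ and $t_{13}$, and $H(h)$ is self-adjoint for real $h$ and separated $\mu$, as in Theorem \ref{hermthm}. The last matrix has discriminant $t_{12}(t_{12}+8t_{13})$, which is positive for separated $\mu$. At the real regular point $\mu=(0,8,-1)$ the discriminant vanishes, and $H(h)$ has a Jordan block whenever $h[1,2,3]\neq0$. Thus the theorem of \cite{FFR} does not extend to all real regular shifts.

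\subsection{An atypical module over $\gl(2|2)$}
In $K(c,c|0,0)$, the weight space of weight $(c-1,c-1|1,1)$ has the basis $\psi_{31}\psi_{42}$, $\psi_{41}\psi_{32}$. By \eqref{fock} and \eqref{offdiag}, $H(h)$ acts in this basis as a scalar plus
\[
h[1,2,3,4]\begin{pmatrix}c\,t_{12}t_{34}&-t_{14}t_{23}\\-t_{13}t_{24}&0\end{pmatrix}.
\]
The matrix has discriminant $c^2t_{12}^2t_{34}^2+4t_{13}t_{14}t_{23}t_{24}$. For separated $\mu$ this is positive for every real $c$, including the values at which the Kac module is reducible. For $c=0$ the weight space lies in the $14$-dimensional atypical composition factor $L(0,-1|1,0)$. There the eigenvalues of the matrix are $\pm\sqrt{t_{13}t_{14}t_{23}t_{24}}$, and they are not real if $\mu_1>\mu_3>\mu_2>\mu_4$.

\end{document}
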